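\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\def\B{\mathscr B}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\DD{\mathbb D}\def\A{\mathscr A}\def\D{\mathscr D}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\Q{\mathcal Q}
\def\F{\mathcal F}\def\G{\mathcal G}\def\PP{\mathcal P}
\def\tb{\mathfrak t}\def\bi{\mathbf i}\def\ep{\varepsilon}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\res}{res}

\title{The Jantzen conjecture for cyclotomic BMW algebras}
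\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Jantzen filtrations of all cell modules of the cyclotomic Birman-Wenzl algebras over $\C$, for dominant deformations. The level, the admissible parameters and $q\ne\pm1$ are arbitrary. Every layer is semisimple, and the filtration comes from a non-negative grading. The multiplicities in the layers are given by stalks of Whittaker intersection cohomology sheaves on varieties of self-dual lattices. This yields the Smith normal forms of the Gram matrices whose determinants were found by Rui and Si.
\end{abstract}
\maketitle

\section{Introduction}

Let $\B_{r,n}$ be the cyclotomic Birman-Wenzl (BMW) algebra of \cite{HO}, with $\mathbf u$-admissible parameters. It is cellular \cite{RX,Yu,RS}. Rui and Si \cite{RS} computed the Gram determinant of each cell module $\Delta(f,\lambda)$ and deduced a semisimplicity criterion. Decomposition numbers over $\C$ were related to tilting modules by Rui and Song \cite{RSo} when $r=1$. Recently, Gao, Rui and Song \cite{GRS} expressed the graded decomposition numbers through $\imath$-canonical bases, when $q^2$ has finite order at least $3$ and the $u_j$ lie all in $q^{2\Z}$ or all in $q^{1+2\Z}$.

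A deformation of the parameters equips $\Delta(f,\lambda)$ with a Jantzen filtration. The determinant records only the sum of the dimensions of its proper terms, and the decomposition numbers do not say in which layer a composition factor lies. In this paper, we determine the layers. We work over $\C$ and allow all $r$ and $n$, all $q\neq\pm1$, all non-zero $u_1,\dots,u_r$ and both admissible values of $\varrho$. We deform $q$ to $qe^t$ and $u_j$ to $u_je^{-s_jt}$, where the $s_j$ are rational, $s_1\ge4n$ and $s_{j+1}-s_j\ge4n$. Theorem~\ref{main} says that all Jantzen layers are semisimple, that the filtration does not depend on the $s_j$, and that it is the filtration by degree for a non-negative grading of $\B_{r,n}$. It also identifies the multiplicities in the layers with dimensions of stalks of intersection cohomology sheaves. These are coefficients of parabolic Kazhdan-Lusztig polynomials (Remark~\ref{KL}). Corollary~\ref{smith} gives the elementary divisors of the Gram matrices.

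This is the analogue of the Jantzen conjecture for Verma modules, proved by Beilinson and Bernstein \cite{BB}. Shan \cite{Sh} determined the Jantzen multiplicities for $q$-Schur algebras, and Yvonne \cite{Yv} formulated a conjecture in higher level, supported by the sum formula of \cite{JM}. Elementary divisors of Specht modules were studied in \cite{KM}. We have found no such result for the cell modules with $f>0$ in the literature.

We identify the embedding of a cell module into its dual with the embedding of a costalk into a stalk, and then apply the hard Lefschetz theorem. This strategy is due to Soergel \cite{So} and rests on the fundamental example of \cite{BL}; see also \cite{Wi,Ci,Dr}. Convolution of lattices in connection with tangles appears in \cite{CK}, and singular Soergel bimodules of large rank are used for $\B_{r,n}$ in \cite{GRS}. The main difficulty for us is that a variety of lattices produces $r$ unwanted cyclotomic parameters. Removing them is not obviously compatible with purity. We overcome this by changing the rank before each convolution, in the spirit of \cite{RSVV}. The determinant formula of \cite{RS} then shows that the resulting costalks are the cell modules.

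Section~2 gives a seminormal form suited to our purpose, and section~3 introduces the sheaves. In section~4, we construct the cell modules from stalks. Purity and the Lefschetz theorem are treated in section~5. The Jantzen filtrations are determined in section~6.

\section{The cyclotomic Birman-Wenzl algebras}

We fix $r,n\ge1$ and $\bar q,\bar u_1,\dots,\bar u_r\in\C^\times$ with $\bar q^2\ne1$. Let $R=\C[[t_0,\dots,t_r]]$, with field of fractions $K$, and put $q=\bar qe^{t_0}$, $u_j=\bar u_je^{t_j}$. The constant term $\bar x$ of $x\in R$ is its \textsf{residue}. We write $x\doteq y$ if $x/y\in R^\times$. Put
$$\eta=-q^{-1},\qquad\zeta=\eta^2,\qquad\delta=q-q^{-1}=\eta-\eta^{-1}.$$
The admissibility conditions \cite[2.2]{RS} allow two values of $\varrho$, namely
$$\varrho^{-1}=-\eta\,u_1\cdots u_r\prod_{\sigma\in\Sigma}\sigma^{-1},\qquad\Sigma\subset\{\eta,-\eta\},\quad|\Sigma|\equiv r\pmod2,$$
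and they then determine elements $\omega_a\in R$ for $a\in\Z$. We fix $\Sigma$.

The $R$-algebra $\B_m=\B_{r,m}$ is generated by $E_k$, by invertible $T_k$ ($1\le k<m$) satisfying the braid relations, and by commuting invertible $X_1,\dots,X_m$. The other relations are $T_kX_l=X_lT_k$ for $l\ne k,k+1$,
\begin{gather*}
T_k-T_k^{-1}=\delta(1-E_k),\quad X_{k+1}=T_kX_kT_k,\quad E_kT_k=\varrho E_k,\quad E_kX_kX_{k+1}=E_k,\\
E_kE_{k\pm1}E_k=E_k,\quad E_kE_{k\pm1}=E_kT_{k\pm1}T_k,\quad E_1X_1^aE_1=\omega_aE_1,\quad{\textstyle\prod_j}(X_1-u_j)=0,
\end{gather*}
and their mirror images. The anti-involution $*$ fixes the generators. We use it to regard right modules as left modules.

An \textsf{edge} $\alpha:\mu\to\nu$ between $r$-multipartitions adds or removes a node, and $\alpha^{-1}$ is the reversed edge. The node in row $a$ and column $b$ of component $j$ has content $u_j\zeta^{a-b}$. Let $c(\alpha)$ be this content for an addition, and its inverse for a removal. A \textsf{tableau} $\tb=(\alpha_1,\dots,\alpha_m)$ of shape $\lambda$ is a path of edges from $\emptyset$ to $\lambda$. It \textsf{turns back at} $k$ if $\alpha_{k+1}=\alpha_k^{-1}$. Let $\tb^\lambda$ be the tableau of length $|\lambda|$ which fills $\lambda$ row by row, starting in the first component.

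We recall some results from \cite[2.14, 3.11, 4.3, 4.5, (4.33), (4.34)]{RS}. The algebra $\B_m$ is cellular of rank $r^m(2m-1)!!$. Write $\Delta_m(\lambda)$ for its cell module $\Delta(f,\lambda)$, where $m=|\lambda|+2f$. The algebra $\B_m\otimes K$ is split semisimple, and its simple modules $\Delta_m(\lambda)_K$ branch along edges without multiplicities. So $\Delta_m(\lambda)_K$ is a sum of lines indexed by tableaux. On the line of $\tb$, $X_k$ acts by $c(\alpha_k)$. The element $E_k$ kills this line unless $\tb$ turns back at $k$. In that case its diagonal entry is $E(\alpha_k)$, where, for $c=c(\alpha)$,
\begin{equation}\label{Ealpha}
E(\alpha)=\frac{c^2-\eta^{-2}}{\varrho\delta c^2}\prod_{\sigma\in\Sigma}\frac{c-\sigma}{c-\sigma^{-1}}\prod_{\alpha'\ne\alpha}\frac{c-c(\alpha')^{-1}}{c-c(\alpha')}
\end{equation}
and $\alpha'$ runs over the edges with the same source as $\alpha$. The module $\Delta_m(\lambda)$ is generated by a vector $\mathfrak m_\lambda$ in the image of $E_{m-1}E_{m-3}\cdots E_{|\lambda|+1}$, on which $X_1,\dots,X_{|\lambda|}$ act by the contents of $\tb^\lambda$.

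Suppose that $\alpha:\mu\to\lambda$ adds a node $p$ of content $c$. Let $h_\lambda(\xi)=\prod(\xi-c')/\prod(\xi-c'')$, where $c'$ and $c''$ run over the contents of the addable and the removable nodes of $\lambda$ below $p$. Here later components count as lower. Put
$$\gamma(\alpha)=h_\lambda(c),\qquad\gamma(\alpha^{-1})=E(\alpha)h_\lambda(c).$$

\begin{Lemma}[Rui-Si]\label{gram}
Up to units of $R$, the Gram determinant of $\Delta_m(\lambda)$ is $\prod_\tb\prod_k\gamma(\alpha_k)$, and the norm of $\mathfrak m_\lambda$ is $\omega_0^f\prod_k\gamma(\alpha_k)$, the last product being over the steps of $\tb^\lambda$.
\end{Lemma}
\begin{proof}
This is \cite[4.31]{RS}, with the factors from \cite[4.15, 4.18, 4.24]{RS}. Only the factor for a removal has to be rewritten. Let $\lambda_0$ be $\lambda$ without the rows below $p$, and let $\alpha_0$ be the edge which adds $p$ and ends at $\lambda_0$. The factor given there is $E(\alpha_0)h_{\lambda_0}(c)h_\lambda(c^{-1})/h_{\lambda_0}(c^{-1})$ up to a unit. By (\ref{Ealpha}),
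$$E(\alpha)/E(\alpha_0)\doteq h_\lambda(c^{-1})h_{\lambda_0}(c)\big/\big(h_\lambda(c)h_{\lambda_0}(c^{-1})\big).\qedhere$$
\end{proof}

From now on $m\le2n$. Choose integers $l_1,\dots,l_r>2n+1$. For $|\mu|\le2n+1$ and $1\le k\le l_j$, put $\beta_{j,k}(\mu)=u_j\zeta^{h-k+1}$, where $h$ is the length of column $k$ of $\mu^{(j)}$. Let $\hat\A(\mu)$ be the set of all $\beta_{j,k}(\mu)$ and $\zeta/\beta_{j,k}(\mu)$. The $r$ elements $\zeta/\beta_{j,l_j}=u_j^{-1}\zeta^{l_j}$ are called \textsf{auxiliary}, and $\A(\mu)$ is the set of the others. It consists of the contents of the edges leaving $\mu$, together with pairs $\{\chi,\chi^{-1}\}$. The product of its elements is $u_1\cdots u_r$. Put $A_\mu(\xi)=\prod_{\chi\in\A(\mu)}(\xi-\chi)$. For an edge $\alpha:\mu\to\nu$ of content $c$,
\begin{equation}\label{Astep}
A_\nu(\xi)=A_\mu(\xi)\frac{(\xi-\zeta c)(\xi-c^{-1})}{(\xi-c)(\xi-\zeta c^{-1})},\qquad
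A_\nu'(c^{-1})=\frac{c(1-\zeta c^2)A_\mu(c^{-1})}{(1-c^2)(1-\zeta)}.
\end{equation}
Let $d=(|\Sigma|+2-\deg A_\mu)/2$, an integer independent of $\mu$, and define
$$a(\alpha)=c^{\,d}A'_\mu(c)\prod_{\sigma\in\Sigma}(c-\sigma)^{-1}.$$
The description of $\A(\mu)$ gives
$$A_\mu(c^{-1})/A'_\mu(c)=(-1)^ru_1\cdots u_r\,c^{-\deg A_\mu}(c-c^{-1})\prod_{\alpha'\neq\alpha}\frac{c-c(\alpha')^{-1}}{c-c(\alpha')}.$$
Together with (\ref{Astep}), this shows that
\begin{equation}\label{aE}
a(\alpha^{-1})/a(\alpha)=E(\alpha).
\end{equation}

Let $F_m(\lambda)$ be the space of $K$-valued functions on the tableaux of length $m$ and shape $\lambda$. Define $\cup_k:F_{m-2}(\lambda)\to F_m(\lambda)$ and $\cap_k:F_m(\lambda)\to F_{m-2}(\lambda)$ as follows. If $\tb$ turns back at $k$, then $(\cup_k\varphi)(\tb)$ is $a(\alpha_{k+1})$ times the value of $\varphi$ on $\tb$ with steps $k,k+1$ deleted. Otherwise it is $0$. The value $(\cap_k\varphi)(\tb)$ is $\sum_\alpha\varphi(\tb^\alpha)/a(\alpha)$, where $\tb^\alpha$ is $\tb$ with $\alpha,\alpha^{-1}$ inserted as steps $k,k+1$. Clearly $\cap_k\cup_{k+1}=1=\cap_{k+1}\cup_k$. Put $g(x,y)=(\eta x-\eta^{-1}y)/(x-y)$.

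\begin{Prop}\label{semi}
The modules $\Delta_m(\lambda)_K$ can be identified with $F_m(\lambda)$ so that $X_k$ is multiplication by $c(\alpha_k)$, $E_k=\cup_k\cap_k$, and $T_k$ acts as follows. Put $x=c(\alpha_k)$ and $y=c(\alpha_{k+1})$. If $\tb$ does not turn back at $k$, then
\begin{equation}\label{T1}
(T_k\varphi)(\tb)=\eta\varphi(\tb)+g(x,y)\big(\varphi(\tb')-\varphi(\tb)\big).
\end{equation}
Here $\tb'$ is $\tb$ with the two contents interchanged, and $\varphi(\tb')=0$ if there is no such tableau. If $\tb$ turns back at $k$, and $\tb^\alpha$ is $\tb$ with steps $k,k+1$ replaced by $\alpha,\alpha^{-1}$, then
\begin{equation}\label{T2}
(T_k\varphi)(\tb)=\frac{\delta\varphi(\tb)}{1-x^2}+\delta\sum_\alpha\frac{a(\alpha_{k+1})\,\varphi(\tb^\alpha)}{a(\alpha)\,(x\,c(\alpha)-1)}.
\end{equation}
The form $\sum_\tb\varphi(\tb)\varphi'(\tb)/\prod_ka(\alpha_k)$ is invariant, and $\cup_k$ is adjoint to $\cap_k$.
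\end{Prop}
\begin{proof}
Choose embeddings $\Delta_{k-1}(\mu)_K\to\Delta_k(\nu)_K$ for all $k$ and all edges. Their composites give bases indexed by tableaux. The entries of $T_k$ and $E_k$ depend only on $k$ and on steps $k,k+1$. When $|\nu|=k$, we normalize the embeddings so that (\ref{T1}) holds on the modules with $f=0$. Up to signs and transposition, this is the seminormal form of \cite{AK}. Let $|\nu|\le k-2$. On the paths which leave $\nu$ at step $k-1$ and return at step $k$, the element $E_{k-1}$ has rank one by \cite[3.1]{RS}. By (\ref{aE}), we can rescale the embeddings into $\Delta_k(\nu)_K$ so that $E_{k-1}=\cup_{k-1}\cap_{k-1}$.

The relation $T_kX_k-X_{k+1}T_k=\delta X_{k+1}(E_k-1)$ now gives (\ref{T2}) and the diagonal entries in (\ref{T1}). It remains to find the entry $T_k(\mu\nu\pi)$ which links a path $\mu\to\nu\to\pi$ with contents $x,y$ to the path $\mu\to\nu'\to\pi$ with contents $y,x$. Suppose $|\nu|\le k-2$. Evaluate $E_{k-1}T_k=E_{k-1}E_kT_{k-1}^{-1}$ between $(\nu,\mu,\nu,\pi)$ and $(\nu,\mu,\nu',\pi)$. This gives
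$$T_k(\mu\nu\pi)=\frac{a(\nu\to\mu)}{a(\pi\to\nu')}\,T_{k-1}(\nu\pi\nu').$$
The last factor is $g(y,x^{-1})$ by induction, and the fraction is $g(x,y)/g(y,x^{-1})$ by (\ref{Astep}). So $T_k(\mu\nu\pi)=g(x,y)$. If $|\nu'|\le k-2$, this applies to the opposite entry, and the quadratic relation on the $2\times2$ block gives the required one. Otherwise $|\nu|=|\nu'|=k$ and $|\pi|=k+1$, which is the case $f=0$. The last assertions follow from the formulae and (\ref{Astep}).
\end{proof}

\begin{Lemma}\label{stab}
An element of $\B_n\otimes K$ which preserves the lattice $\Delta_{2n}(\emptyset)$, or its dual lattice, lies in $\B_n$.
\end{Lemma}
\begin{proof}
We have $\B_{m+1}E_m=\B_mE_m$. This follows from the spanning set in \cite[2.11]{RS} for $f=1$ and from $E_mT_{m-1}T_m=E_mE_{m-1}$. Put $v_k=\cup_{k+1}^{n-k}\cup_k\cdots\cup_1(1)\in F_{2n}(\emptyset)$. We may assume that $v_0$ is the generator of $\Delta_{2n}(\emptyset)$. For $k<n$, the vector $v_k$ is in the image of $E_{2n-k-1}$, and $v_k=E_{k+1}E_{k+3}\cdots E_{2n-k-3}\,v_{k+1}$. Hence $\B_{2n-k}v_k=\B_{2n-k-1}v_k\subset\B_{2n-k-1}v_{k+1}$. Since $v_n$ is obtained from $v_0$ by similar products of the $E_k$, we get $\Delta_{2n}(\emptyset)=\B_nv_n$. This module has the same $R$-rank as $\B_n$, so it is free of rank one. The first assertion follows, and $*$ gives the second.
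\end{proof}

\section{Whittaker sheaves on varieties of lattices}

In this section, we construct varieties whose torus fixed points include the multipartitions.

\begin{Defn}
A vector $s=(s_1,\dots,s_r)\in\mathbb Q^r$ is \textsf{dominant} if $s_1\ge4n$ and $s_{j+1}-s_j\ge4n$ for $1\le j<r$.
\end{Defn}

Fix a dominant $s$. Let $\Gamma\subset R^\times$ be the free abelian group generated by $\zeta,u_1,\dots,u_r$. Its elements $u_j^{\pm1}\zeta^k$ are called \textsf{labels}. Define $s:\Gamma\to\mathbb Q$ by $s(\zeta)=2$ and $s(u_j)=s_j$. Dominance has two consequences.
\begin{itemize}
\item[(D1)] If $|\mu|\le2n$, then $s\ge2$ on the contents of the nodes of $\mu$.
\item[(D2)] If $|\mu|\le n$, then $s$ takes distinct values on the addable and removable nodes of $\mu$, and lower nodes have larger values.
\end{itemize}
Choose $C>0$ such that $Cs$ takes values in $(2r+1)\Z$. Define the \textsf{weight} $\wt:\Gamma\to\Z$ by $\wt\zeta=2C$ and $\wt u_j=Cs_j+j$. It is injective on labels, and $s(\chi)>s(\chi')$ implies $\wt\chi>\wt\chi'$ for labels $\chi,\chi'$. For $w\in\Gamma$, put $[w]=\log w$ if $\bar w=1$, and $[w]=1$ otherwise.

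Varieties are defined over an algebraic closure $\Bbbk$ of a finite field of large odd characteristic. Sheaves have coefficients in $\overline{\mathbb Q}_\ell\cong\C$. Let $\T$ be the torus with character group $\Gamma$. We identify $R$ with the completion of $H_\T(\mathrm{pt})$ by $c_1(w)=\log(w/\bar w)$. All equivariant cohomology groups are completed in this way.

Let $V$ be the space with basis $e_{\chi,k}$, for $\chi\in u_j^{\pm1}\zeta^\Z$ and $1\le k\le l_j$, completed in the direction of large weights. The torus acts on $e_{\chi,k}$ by $\chi$. We grade $V$ by the residues $\bar\chi$. Define a symmetric form by pairing $e_{\chi,k}$ with $e_{\chi^{-1},k}$. Put $ze_{\chi,k}=e_{\zeta\chi,k}$ for $\chi\in u_j\zeta^\Z$, and extend $z$ to $V$ by requiring
$$(zv,v')=\pm(v,zv')\quad\text{if $zv$ has residue $i$, with the sign $+$ exactly when $i\in\bar\Sigma$.}$$
This is consistent because $i\mapsto\bar\zeta/i$ fixes $\bar\Sigma$ pointwise.

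A \textsf{lattice} is a graded $\Bbbk[[z]]$-lattice $L\subset V$ with $L=L^\perp$. Lattices form an ind-projective variety $\X$. Let $\gr L$ be the span of the lowest weight components of the vectors of $L$. It is the limit of $L$ under the cocharacter $\wt$. For a family $\beta$ of labels $\beta_{j,k}\in u_j\zeta^\Z$, let $L_\beta$ be generated by the vectors $e_{\beta_{j,k},k}$ and $e_{\zeta/\beta_{j,k},k}$. Call $\beta$ \textsf{regular} if $\wt\beta_{j,1}>\dots>\wt\beta_{j,l_j}$ for each $j$. We identify a multipartition $\mu$ with the regular family $\beta(\mu)$. The labels of $L_\mu/zL_\mu$ then form the set $\hat\A(\mu)$.

Consider the graded $z$-linear isometries which preserve the filtration of $V$ by weights. Such an isometry acts by a single matrix $g_j\in GL_{l_j}$ on the subquotients with labels in $u_j\zeta^\Z$. Let $U$ be the pro-unipotent group of those for which all $g_j$ are upper unitriangular. Put $\psi(g)=\sum_{j,k}(g_j)_{k-1,k}$. The torus $\T$ normalizes $U$ and fixes $\psi$.

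\begin{Lemma}\label{orbits}
\begin{itemize}
\item[(a)] Every lattice $L$ lies in exactly one orbit $O_\beta=UL_\beta$, and $\gr L$ lies in the same orbit.
\item[(b)] If $\beta$ is not regular, then $\psi$ is non-zero on a root subgroup fixing $L_\beta$. If $\beta$ is regular, then the stabilizer is connected, $\psi_\beta(gL_\beta)=\psi(g)$ is well defined, and $\psi_\beta(L)=\psi_\beta(\gr L)$.
\item[(c)] Let $\beta$ be regular. In any closed finite union of orbits containing $O_\beta$, there is a $\T$-stable transversal slice $S$ at $L_\beta$. It is closed in a representation of $\T$ whose weights are ratios $\chi/\chi'$ of labels with $\wt\chi<\wt\chi'$.
\end{itemize}
\end{Lemma}
\begin{proof}
A $\T$-fixed lattice amounts to an indexed flag in each $\Bbbk^{l_j}$. By the Bruhat decomposition we may therefore assume $\gr L=L_\beta$, for a unique $\beta$. Lifting the generators of $L_\beta$ gives a graded $z$-linear map $g$ with $\gr g=1$ and $gL_\beta=L$. As both lattices are self-dual, $g^*g$ preserves $L_\beta$. So $g(g^*g)^{-1/2}\in U$ carries $L_\beta$ to $L$. This proves (a).

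If $\wt\beta_{j,k-1}\le\wt\beta_{j,k}$, then $e_{\chi,k}\mapsto e_{\chi,k}+xe_{\chi,k-1}$ defines a root subgroup fixing $L_\beta$. For regular $\beta$, the flags are complete and lie in the open Bruhat cells. The stabilizer then has all $g_j=1$, and it is contracted by $\wt$. This gives (b).

A tangent vector to $\X$ at $L_\beta$ is a skew graded $z$-linear map $L_\beta\to V/L_\beta$. It lifts to a skew graded $z$-linear endomorphism of $V$. Hence the tangent vectors of positive weight come from $\operatorname{Lie}U$. So do those of weight zero, because the cells are open. Embed the given union in a finite-dimensional Grassmannian, and intersect it with a $\T$-stable linear complement to the orbit in the standard chart at $L_\beta$. The tangent space of this intersection has only negative weights. So near $L_\beta$ the intersection lies in the negative part of the chart, which proves (c).
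\end{proof}

Let $\D$ be the category of $\T$-equivariant and $(U,\psi)$-equivariant complexes supported on finitely many orbits; see \cite{AB,BY} for the formalism. Their stalks and costalks vanish on non-regular orbits. On a regular orbit, their cohomology sheaves are multiples of the Artin-Schreier sheaf $\mathcal E_\beta$ of $\psi_\beta$. Let $j_\beta$ be the inclusion of $O_\beta$, and let $\IC_\beta$ be the intermediate extension of $\mathcal E_\beta[\dim O_\beta]$. For $\F\in\D$, put
$$N(\F,\beta)=H_\T\big((j_\beta^*\F)_{L_\beta}\big),\qquad M(\F,\beta)=H_\T\big((j_\beta^!\F)_{L_\beta}\big).$$

Two lattices $L,L'$ are \textsf{adjacent} if $H=L\cap L'$ is a hyperplane in each. Let $\Y_i$ be the variety of adjacent pairs such that $L/H$ has residue $i$, and let $\Y=\bigsqcup_i\Y_i$. Given $L$, the hyperplane $H$ corresponds to a homogeneous line $H^\perp/L=\Bbbk v$ in $z^{-1}L/L$. It determines $L'$, since $H^\perp/H$ has two isotropic lines. The subspace $L'$ is $z$-stable if and only if $(zv,v)=0$. The form $(zv,v')$ on $z^{-1}L/L$ is non-degenerate, and the condition is vacuous unless $i\in\bar\Sigma$. So $\pr_1:\Y_i\to\X$ is a bundle of projective spaces, or of smooth quadrics if $i\in\bar\Sigma$. By symmetry, $\pr_2$ is also smooth and projective. We obtain functors
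$$\Theta_i=\pr_{2*}\pr_1^*:\D\to\D.$$

For regular $\beta$, the labels of $L_\beta/zL_\beta$ are distinct. So the fibre of $\Y$ over $L_\beta$ has one fixed point for each such label $c$, and this point is a lattice $L_{\beta'}$. Its tangent weights are the $c/\chi$, where $\chi$ runs over the other labels of residue $\bar c$, except $\chi=\zeta/c$ when $\bar c\in\bar\Sigma$. Its attracting \textsf{cell} consists of the adjacent $L'$ with $\gr L'=L_{\beta'}$. The cells with $\wt c$ below a given bound form a closed subset.

\begin{Defn}
A \textsf{window} is a set $\Omega$ of labels, with weights bounded below, such that:
\begin{itemize}
\item[(a)] $\zeta\Omega\subset\Omega$;
\item[(b)] if $\chi\in\Omega$, then $\Omega$ contains every label of residue $\bar\chi$ and larger weight;
\item[(c)] $\Omega$ contains every label of weight at least $-\theta$.
\end{itemize}
Here $\theta$ is a fixed large number. It exceeds $|\wt c(\alpha)|$ for all edges leaving multipartitions of size at most $2n+1$. The window is \textsf{$i$-good} if every label $\chi$ with $\bar\chi=i^{-1}$ and $\zeta\chi\in\Omega$ lies in $\Omega$.
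\end{Defn}

Given a window, we always take $l_j=\#\{k\ge1\mid u_j\zeta^{1-k}\in\Omega\}$. Let $V_\Omega$ be the closed span of the basis vectors with labels in $\Omega$, and let $\X_\Omega=\{L\mid L\subset V_\Omega\}$. This is a closed finite union of orbits, containing $O_\mu$ for $|\mu|\le2n+1$. Let $|\mu|\le2n$. The fixed neighbour of $L_\mu$ with label $c$ is $L_\nu$ if $c$ is the content of an edge $\mu\to\nu$. It lies outside $\X_\Omega$ if $c$ is auxiliary, and it is non-regular otherwise. Auxiliary labels have weight greater than $\theta$.

If $\Omega$ is $i$-good, then $\Theta_i$ preserves the complexes supported on $\X_\Omega$, and no auxiliary label has residue $i$. Every window lies in an $i$-good one. Indeed, adjoin all $\chi$ with $\bar\chi=i^{-1}$ and $\zeta\chi\in\Omega$; this is enough because $\bar\zeta\ne1$. Any inclusion of windows is a chain of inclusions adding one label at a time, in order of decreasing weight.

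For an edge $\alpha:\mu\to\nu$ of content $c$, put
$$\ep^\pm(\alpha)=\prod_{\chi\in\A(\mu),\ \pm\wt(c/\chi)>0}[c/\chi],$$
omitting $\chi=\zeta/c$ when $\bar c\in\bar\Sigma$. Then $\ep^+(\alpha)$ is the Euler class of the cell of $\alpha$. If $\Omega$ is $\bar c$-good, then $\ep^-(\alpha)$ is the Euler class of the normal space of this cell in the fibre. The variety $O_\alpha=\Y\cap(O_\mu\times O_\nu)$ is a bundle over $O_\mu$ and over $O_\nu$, with the cells of $\alpha$ and $\alpha^{-1}$ as fibres. If $o_\mu$ is the product of the first Chern classes of the non-trivial tangent weights of $O_\mu$ at $L_\mu$, it follows that
\begin{equation}\label{orbitratio}
\ep^+(\alpha)/\ep^+(\alpha^{-1})=o_\nu/o_\mu.
\end{equation}

\section{A geometric construction of $\Delta(f,\lambda)$}

In this section, $\Omega$ is a window. For a sequence of residues $\bi=(i_1,\dots,i_m)$ with $m\le2n$, put
$$\hat\G(\bi)=\Theta_{i_m}\cdots\Theta_{i_1}(j_{\emptyset!}\mathcal E_\emptyset).$$
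Define $\G(\bi)$ in the same way, but restrict to $\X_\Omega$ after each step. There is a natural map $\hat\G(\bi)\to\G(\bi)$. Put
$$N_m(\lambda)=\bigoplus_\bi N(\G(\bi),\lambda),\qquad\hat N_m(\lambda)=\bigoplus_\bi N(\hat\G(\bi),\lambda).$$
Restriction to fixed points turns elements of $\hat N_m(\lambda)$ into functions on chains of adjacent lattices $L_\beta$, from $L_\emptyset$ to $L_\lambda$. These functions vanish on chains through a non-regular lattice. Similarly, $N_m(\lambda)$ maps to $F_m(\lambda)$. We write $\res$ for the restriction of functions to tableaux.

\begin{Lemma}\label{tri}
\begin{itemize}
\item[(a)] $N_m(\lambda)$ embeds in $F_m(\lambda)$. It has a homogeneous basis $\{\varphi_\tb\}$ which is triangular for a linear order on tableaux, with $\varphi_\tb(\tb)=\prod_k\ep^+(\alpha_k^{-1})$. The stalks of $\G(\bi)$ vanish outside the orbits $O_\lambda$ with $|\lambda|\le m$.
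\item[(b)] $\res\hat N_m(\lambda)=N_m(\lambda)$.
\item[(c)] If $m=|\lambda|\le n$, then $\varphi(\tb^\lambda)\in\varphi_{\tb^\lambda}(\tb^\lambda)R$ for all $\varphi\in N_m(\lambda)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Suppose that all $N(\G,\beta')$ are free and even. The group $N(\Theta_i\G,\beta)$ is the cohomology of $\G$ on a fibre of $\pr_2$, which we filter by cells. On the cell of $L_{\beta'}$, the function $\psi_{\beta'}$ vanishes by Lemma~\ref{orbits}(b). So this cell contributes an even shift of $N(\G,\beta')$. Restricting its compactly supported cohomology to the fixed point is multiplication by the Euler class of the cell. All long exact sequences break up by parity. Induction gives (a), and the same statement for $\hat N_m(\lambda)$. The basis vectors of $\hat N_m(\lambda)$ indexed by tableaux restrict to a triangular family in $N_m(\lambda)$ with the same diagonal. This proves (b). By (D1) and (D2), each reversed step of $\tb^\lambda$ has the smallest weight among the edges with its source. So its cell is the first one that contributes, and (c) follows.
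\end{proof}

The next lemma allows us to change the rank of $V$.

\begin{Lemma}\label{window}
Let $\tilde\Omega=\Omega\cup\{\chi_0\}$ be a larger window, and mark its data by a tilde. There are a locally closed union of orbits $Z\subset\tilde\X_{\tilde\Omega}$, a $\T$-equivariant affine space bundle $\pi:Z\to\X_\Omega$, and a $\T$-invariant function $\phi$ on $Z$ with the following properties.
\begin{itemize}
\item[(a)] $\pi^{-1}(O_\beta)$ is an orbit, equal to $\tilde O_\mu$ if $\beta=\beta(\mu)$. It is regular exactly when $\beta$ is, and its function is then $\psi_\beta\circ\pi+\phi$.
\item[(b)] Let $\tau\F$ be $\pi^*\F$ tensored with the Artin-Schreier sheaf of $\phi$. Up to a shift, $\tilde\G(\bi)$ is the extension by zero of $\tau\G(\bi)$.
\item[(c)] The induced isomorphism $N_m(\lambda)\to\tilde N_m(\lambda)$ is multiplication by $\prod_k\mathsf m(\alpha_k)$. Here $\mathsf m(\alpha)=[\chi_0^{-1}c(\alpha)^{-1}]$ if $\chi_0\in u_j\zeta^\Z$ for some $j$, and $\mathsf m(\alpha)=1$ otherwise.
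\end{itemize}
\end{Lemma}
\begin{proof}
If $\chi_0\in u_j^{-1}\zeta^\Z$, then $\tilde V=V$. We take $Z=\X_\Omega$ and $\phi=0$, and apply Lemma~\ref{tri}(a).

Otherwise $\chi_0=u_j\zeta^{-l_j}$ and $\tilde V=V\oplus P\oplus P^*$. Here $P$ and $P^*$ are generated over $\Bbbk((z))$ by $e=e_{\chi_0,l_j+1}$ and by its dual vector $e^*$. Put $P_0^*=z\Bbbk[[z]]e^*$. Since $\chi_0$ is the lowest label of its residue in $\tilde\Omega$, the projection from $\tilde V_{\tilde\Omega}$ to the $\chi_0$-weight space is $\tilde U$-equivariant. Let $Z$ consist of the lattices in $\tilde\X_{\tilde\Omega}$ whose image under this projection is a line with non-zero $e$-coordinate. Let $\phi$ be the ratio of the coordinates of this line at $e_{\chi_0,l_j}$ and at $e$.

A lattice $\tilde L\in Z$ projects onto $\Bbbk[[z]]e$ in $P$, so $\tilde L\cap P^*=P_0^*$. Let $L=\pi(\tilde L)$ be the image of $\tilde L\cap(V\oplus P^*)$ in $V$. It is a lattice in $\X_\Omega$. Choose a homogeneous vector $\tilde e=e+x+y\in\tilde L$ with $x\in V$ and $y\in P^*$. Then
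$$\tilde L=\Bbbk[[z]]\tilde e\oplus\{v+w\mid v\in L,\ w\in P^*,\ v+w\perp\Bbbk[[z]]\tilde e\}.$$
Conversely, take any $L\in\X_\Omega$ and any homogeneous $\tilde e=e+x+y\in\tilde V_{\tilde\Omega}$ with $(z^k\tilde e,\tilde e)=0$ for all $k\ge0$. Each of these equations is vacuous, or expresses one coordinate of $y$ in terms of $x$. Moreover, if $(z^kx,v)\ne0$ for some $v\in V_{\tilde\Omega}$, then $(\chi_0\zeta^k)^{-1}\in\tilde\Omega$, by the minimality of $\chi_0$. Hence the equations can be solved for every $x$, and the displayed formula defines a point of $Z$. So $Z$ is an affine space bundle over the vector bundle on $\X_\Omega$ of the classes $x\bmod L$.

The set $Z$ is stable under $\gr$. Therefore $\pi$ commutes with $\gr$, and $\phi\circ\gr=\phi$. By Lemma~\ref{orbits}, it suffices to check (a) on $\T$-fixed lattices. There $\pi$ takes a flag in $\Bbbk^{l_j+1}$, whose first step is a line outside $\Bbbk^{l_j}$, to its intersection with $\Bbbk^{l_j}$. So (a) is clear.

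Let $\tilde L\in Z$. The space $\tilde L/(z\tilde L+P_0^*)$ is an extension of a line of label $\chi_0$ by $L/zL$. A neighbour of $\tilde L$ in $Z$ corresponds to a homogeneous functional on this space. The functional is non-zero on $L/zL$, since otherwise the neighbour would contain $e^*$. Its restriction defines the image of the neighbour under $\pi$. Conversely, let $L'\in\X_\Omega$ be adjacent to $L$, and choose any homogeneous extension of its functional. The planes $H^\perp/H$ for the two functionals are identified, compatibly with $z$, so we obtain a neighbour of $\tilde L$. It contains a vector $\tilde e\in\tilde L$ as above. So it lies in $Z$, above $L'$, and has the same value of $\phi$.

Thus the adjacent pairs in $Z\times Z$ form an affine bundle over the pull-back of the adjacent pairs in $\X_\Omega\times\X_\Omega$. Its rank is one if the functional has residue $\bar\chi_0$, and zero otherwise. Its Euler class at the fixed point $\alpha^{-1}$ is $\mathsf m(\alpha)$. The complex $\tilde\G(\bi)$ has zero stalks outside $Z$ by Lemma~\ref{tri}(a). Now (b) and (c) follow by induction on $m$, by integrating along this bundle.
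\end{proof}

In the second case of the proof, $\tilde\A(\mu)=\A(\mu)\cup\{\chi_0,\chi_0^{-1}\}$. So for $c=c(\alpha)$,
\begin{equation}\label{gauge}
\tilde a(\alpha)=a(\alpha)\frac{(c-\chi_0)(c-\chi_0^{-1})}c,\qquad
\tilde\ep^-(\alpha)\tilde\ep^+(\alpha^{-1})=\pm\mathsf m(\alpha)^2\ep^-(\alpha)\ep^+(\alpha^{-1}),
\end{equation}
where the sign depends only on $\bar c$.

\begin{Prop}\label{stable}
The lattices $N_m(\lambda)$ are stable under $X_k^{\pm1}$, $\cap_k$, $\cup_k$ and $T_k$. Multiplication by $\prod_ka(\alpha_k)/(\ep^+(\alpha_k)\ep^-(\alpha_k))$ is an automorphism of $N_m(\lambda)$.
\end{Prop}
\begin{proof}
Consider varieties of configurations of lattices which are smooth over $\X$ via the first lattice. Multiplication by cohomology classes gives morphisms between the corresponding convolution functors. So do pull-back and Gysin push-forward along proper maps which preserve the first and last lattices. At isolated fixed points, push-forward along $h$ is given by
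$$(h_*\varphi)(y)=\sum_{h(y')=y}\varphi(y')\,\mathsf e(y)/\mathsf e(y'),$$
where $\mathsf e$ is the Euler class of the tangent bundle relative to $\X$. We may replace each $\mathsf e$ by its product with an invertible class. We call such a product an \textsf{Euler function}. All the resulting operators preserve the lattices $\hat N$.

The class $c_1(L/H)$ restricts to $\log(c/\bar c)$. So power series in these classes, and in particular the $X_k^{\pm1}$, act on $\hat N$ and $N$. Let $b(\xi)=\prod(\xi-\chi)$, the product being over the auxiliary labels. For $c\in\hat\A(\mu)$, put
$$\hat a_\mu(c)=c^d\,(bA_\mu)'(c)\prod_{\sigma\in\Sigma}(c-\sigma)^{-1}.$$
Thus $\hat a=b(c)a$ on edges. As a power series in Chern roots, $c-\chi$ is a unit times $[c/\chi]$. When $\bar c=\bar\sigma$, the factor $c-\sigma$ is a unit times the normal class $[c^2/\zeta]$ of the quadric. Hence $\hat a$ is an Euler function on $\Y$. With Lemma~\ref{tri}(b), this proves the last assertion.

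Let $\Y^{(2)}$ be the variety of chains $(L_0,L_1,L_2)$ of adjacent lattices, used at steps $k,k+1$. Embed $\Y$ in it as the locus $L_2=L_0$. The maps $\X\leftarrow\Y\to\Y^{(2)}$ give operators $\hat\cap$ and $\hat\cup$ on the $\hat N$. They are given by the formulae for $\cap_k$ and $\cup_k$, with $\hat a$ in place of $a$. We have
$$\cap_k\res=\res\,\hat\cap\,b(X_k),\qquad b(X_{k+1})\cup_k\res=\res\hat\cup.$$
So $\cap_k$ preserves $N$. If $\Omega$ is $i$-good, then $b(X_{k+1})$ is invertible on the summands with $i_{k+1}=i$, so this component of $\cup_k$ preserves $N$. By (\ref{gauge}), the ratio $\tilde a(\alpha^{-1})/\big(\mathsf m(\alpha)\mathsf m(\alpha^{-1})a(\alpha^{-1})\big)$ is an invertible power series in $\log(c/\bar c)$. By Lemma~\ref{window}(c), stability under this component is therefore independent of the window. Hence $\cup_k$ preserves $N$ for every window.

It remains to treat $T_k$. Let $\Q$ be the variety of tuples $(L_0,L_1,L_2,H)$, where $(L_0,L_1,L_2)\in\Y^{(2)}$ and $H$ is a graded subspace of codimension two in all three lattices, with $zH^\perp\subset H$. Let $\iota$ forget $H$, and let $\varpi$ forget $L_1$. At a fixed point with $L_0=L_\mu$, let $x$ and $y$ be the labels of $L_0/(L_0\cap L_1)$ and $(L_0\cap L_1)/H$. The maximal isotropic subspaces of $H^\perp/H$ form two projective lines. One contains $L_1$, with tangent weight $x/y$. The other contains $L_0$ and $L_2$, and its tangent weight at $L_2$ is $xy$ if $L_2\ne L_0$ and $(xy)^{-1}$ if $L_2=L_0$. In each line the graded subspaces form the whole line or two points, according as this weight has residue $1$ or not.

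Consequently, $\varpi$ is smooth and proper, with Euler function $x-y$. The variety $\Q$ is a tower of three smooth fibrations over $\X$. We first choose $L_1$, that is, a line $\Bbbk v\subset z^{-1}L_0/L_0$. We then choose an isotropic line in $v^\perp/\Bbbk v$, which gives $H$, and finally $L_2$. This yields the Euler function
$$\mathsf e_\Q=\pm\eta\,\frac{\hat a_\mu(x)\,\hat a_\mu(y)\,(xy-1)}{(y-x)(xy-\zeta)},$$
with the sign $+$ if $L_2\ne L_0$ and $-$ otherwise. On $\Y^{(2)}$ we use the product of the two functions $\hat a$. Put $\partial=\iota_*\varpi^*\varpi_*\iota^*$, an operator on $\hat N_m(\lambda)$. We compute $(\partial\varphi)(\tb)$ for a tableau $\tb$, whose step $k$ is $\mu\to\nu$. The fixed points of $\Q$ above $\tb$ are isolated, because $\mu$ and $\nu$ are regular.

Suppose that $\tb$ does not turn back, and has contents $x,y$. There is one such point, unless $y=\zeta x$, when there is none. By (\ref{Astep}), $\mathsf e_{\Y^{(2)}}/\mathsf e_\Q=\eta^{-1}y-\eta x$. In both cases,
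$$(\partial\varphi)(\tb)=g(x,y)\big(\varphi(\tb')-\varphi(\tb)\big).$$
Suppose that $\tb$ turns back. There is one point for each $y\in\hat\A(\mu)\setminus\{x,\zeta/x\}$. Let $\tb^y$ be the chain which turns back along $y$ instead. Then
$$(\partial\varphi)(\tb)=\sum_{y\in\hat\A(\mu)}\kappa(y)\big(\varphi(\tb^y)-\varphi(\tb)\big),\qquad
\kappa(y)=\frac{\hat a_\nu(x^{-1})}{\hat a_\mu(y)}\Big(\frac\delta{xy-1}-\eta^{-1}\Big),$$
since the terms $y=x$ and $y=\zeta/x$ vanish. The differential
$$\Big(\frac\delta{x\xi-1}-\eta^{-1}\Big)\frac{\xi^{-d}\prod_\sigma(\xi-\sigma)}{b(\xi)A_\mu(\xi)}\,\mathrm d\xi$$
has poles only at $\hat\A(\mu)$ and at $x^{-1}$. The residue theorem and (\ref{Astep}) give $\sum_y\kappa(y)=\eta-\delta/(1-x^2)$.

So $\hat T=\eta+\partial+\eta^{-1}\hat\cup\hat\cap$ is given at tableaux by (\ref{T1}) and (\ref{T2}), with $\hat a$ in place of $a$ and the sum over $\hat\A(\mu)$. Hence $(T_k\res\varphi-\res\hat T\varphi)(\tb)$ is zero unless $\tb$ turns back. In that case it equals
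$$\delta\,a(\alpha_{k+1})\sum_{y\in\hat\A(\mu)}\frac{b(y)-b(x^{-1})}{xy-1}\cdot\frac{\varphi(\tb^y)}{\hat a_\mu(y)}.$$
The first fraction is a Laurent polynomial in $x$ and $y$ over $R$. Thus $T_k\res-\res\hat T$ is an $R$-linear combination of operators $X_k^{i}\cup_k\res\,\hat\cap\,X_k^{j}$. These map $\hat N$ into $N$, and Lemma~\ref{tri}(b) completes the proof.
\end{proof}

Let $M_m(\lambda)\subset F_m(\lambda)$ be the lattice dual to $N_m(\lambda)$ for the form
\begin{equation}\label{form}
\langle\varphi,\varphi'\rangle=\sum_\tb\varphi(\tb)\varphi'(\tb)\prod_k\big(\ep^-(\alpha_k)\,\ep^+(\alpha_k^{-1})\big)^{-1}.
\end{equation}

\begin{Theorem}\label{cell}
Suppose that $m+|\lambda|\le2n$. There is an isomorphism of $\B_m$-modules $\Delta_m(\lambda)_K\cong F_m(\lambda)$ which carries $\Delta_m(\lambda)$ onto $M_m(\lambda)$. It carries the dual lattice for the cell form onto $N_m(\lambda)$.
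\end{Theorem}
\begin{proof}
Let $(\ ,\ )$ be $o_\lambda/o_\emptyset$ times the invariant form of Proposition~\ref{semi}. By (\ref{orbitratio}), it differs from (\ref{form}) by the automorphism in Proposition~\ref{stable}. So $M_m(\lambda)$ is also dual to $N_m(\lambda)$ for $(\ ,\ )$. Hence the lattices $M$ are stable under $\B_m$ and under the $\cup_k$.

The tableaux under consideration only visit multipartitions of size at most $n$. We claim that their edges satisfy
\begin{equation}\label{gamma}
\gamma(\alpha)\doteq\ep^-(\alpha)/\ep^+(\alpha^{-1}).
\end{equation}
Let $\alpha:\mu\to\nu$ add a node of content $c$. The sets $\A(\mu)$ and $\A(\nu)$ have the same elements of weight less than $-\wt c$. So the right side is
$$\pm\prod_{\wt\chi>\wt c}[c/\chi]\Big/\prod_{\wt\chi^{-1}>\wt c}[c\chi],\qquad\chi\in\A(\mu).$$
The pairs $\{\chi,\chi^{-1}\}$ cancel. There remain the addable nodes of $\mu$ of weight greater than $\wt c$ in the numerator, and the removable ones in the denominator. By (D2), these are the nodes occurring in $h_\nu$, apart from nodes of content $\zeta c$, which contribute units. This proves (\ref{gamma}) for additions. For removals it follows from (\ref{aE}), since $a\doteq\ep^+\ep^-$.

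Let $\varphi_0\in F_{|\lambda|}(\lambda)$ be supported on $\tb^\lambda$, with value $\prod_k\ep^-(\alpha_k)$. It lies in $M_{|\lambda|}(\lambda)$ by Lemma~\ref{tri}(c). Then $\varphi_1=\cup_{m-1}\cup_{m-3}\cdots\cup_{|\lambda|+1}\varphi_0$ lies in $M_m(\lambda)$ and spans the line of $\mathfrak m_\lambda$. Normalize the isomorphism by $\mathfrak m_\lambda\mapsto\varphi_1$, so that $\Delta_m(\lambda)\subset M_m(\lambda)$. Since $\cap_k\cup_k=\omega_0$, Lemma~\ref{gram} and (\ref{gamma}) show that the cell form is a unit times $(\ ,\ )$. By Lemma~\ref{tri}(a), the Gram determinant of $M_m(\lambda)$ is $\prod_\tb\prod_k\ep^-(\alpha_k)/\ep^+(\alpha_k^{-1})$ up to a unit. By Lemma~\ref{gram}, this is also the Gram determinant of $\Delta_m(\lambda)$. So the two lattices are equal.
\end{proof}

\section{Purity and the local Lefschetz theorem}

The complexes $\G(\bi)$ need not be pure. In this section, we replace them by pure complexes without changing the stalks that we need.

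Call $\F\in\D$ \textsf{split} if it is a direct sum of shifts of the $\IC_\beta$. By the decomposition theorem \cite{BBD,BL}, each $\Theta_i$ preserves split complexes. Let $\DD$ be Verdier duality followed by pull-back along the involution $e_{\chi,k}\mapsto(-1)^ke_{\chi,k}$. This involution fixes each $L_\beta$ and changes the sign of $\psi$. So $\DD$ preserves $\D$. Up to shifts, it commutes with $\Theta_i$ and $\tau$.

The groups $M(\F,\beta)$ and $N(\F,\beta)$ are the costalk and the stalk of the restriction of $\F$ to the slice $S$, at the vertex. By localization, $M(\F,\beta)\to N(\F,\beta)$ is an isomorphism over $K$. Duality along $O_\beta$ therefore gives a pairing of $N(\F,\beta)_K$ with $N(\DD\F,\beta)_K$. Since $S$ is contracted to its vertex, the stalk and costalk of a pure complex are pure there \cite{Br}. So for split $\F$ both groups are free, and $M(\F,\beta)$ is the lattice dual to $N(\DD\F,\beta)$.

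\begin{Prop}\label{pure}
Let $\bi$ have length $m\le2n$. For every sufficiently large window, there is a split complex $\F(\bi)$ on $\X_\Omega$, with morphisms from $\G(\bi)$ to $\F(\bi)$ and to a shift of $\DD\F(\bi)$, such that for $|\lambda|\le2n-m$:
\begin{itemize}
\item[(a)] both morphisms are isomorphisms on stalks over $O_\lambda$;
\item[(b)] the resulting pairing on $N(\G(\bi),\lambda)_K$ is $\pm\langle\ ,\ \rangle$.
\end{itemize}
In particular, $\bigoplus_\bi M(\F(\bi),\lambda)\subset\bigoplus_\bi N(\F(\bi),\lambda)$ is the inclusion $M_m(\lambda)\subset N_m(\lambda)$.
\end{Prop}
\begin{proof}
For $m=0$, take $\IC_\emptyset[-\dim O_\emptyset]$. The relative dimension of the intersection of $L$ with the part of $V$ of positive weight is upper semicontinuous, and it is constant on orbits. By (D1), it is smaller by $|\lambda|$ at $L_\lambda$ than at $L_\emptyset$, for $|\lambda|\le2n$. So $O_\lambda$ is not in the closure of $O_\emptyset$ for such $\lambda\ne\emptyset$, which gives (a).

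Next, we enlarge the window by one label. The complex $\tau\F(\bi)$ is a sum of shifted simple perverse sheaves on $Z$. Let $\tilde\F(\bi)$ be the corresponding sum of intermediate extensions. Lemma~\ref{window}(b) and adjunction supply the two morphisms. Stalks and pairings along the orbits in $Z$ are unchanged. So (a) persists, and so does (b), by Lemma~\ref{window}(c) and (\ref{gauge}).

Finally, we append a residue $i$. We first pass to an $i$-good window. Then $\G(\bi,i)=\Theta_i\G(\bi)$, and we put $\F(\bi,i)=\Theta_i\F(\bi)$. This is a split complex on $\X_\Omega$. Its stalk at $L_\lambda$ depends only on $\F(\bi)$ at lattices adjacent to $L_\lambda$. These lie outside $\X_\Omega$, in non-regular orbits, or in orbits $O_\mu$ with $|\mu|=|\lambda|\pm1$. This proves (a).

For (b), restrict to the slice $S$ at $L_\lambda$. The fixed points of $\pr_2^{-1}(S)$ are isolated. By localization, the pairing for $\Theta_i\F(\bi)$ is the sum of the pairings for $\pr_1^*\F(\bi)$ at these points. Only the edges $\alpha:\mu\to\lambda$ of residue $i$ contribute. Along $\pr_1^{-1}(O_\mu)$, the pairing is that of $\F(\bi)$ along $O_\mu$. Passing to a smooth subvariety multiplies the costalk lattice by the normal Euler class, and so divides the pairing by it. We first pass to $O_\alpha$, whose normal class is $\ep^-(\alpha)$ because the window is $i$-good. Now $O_\alpha$ meets $\pr_2^{-1}(S)$ transversally in the cell of $\alpha^{-1}$. Passing from this cell to its fixed point divides the pairing by $\ep^+(\alpha^{-1})$. These are the factors in (\ref{form}).
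\end{proof}

We grade $M(\IC_\beta,\lambda)$ and $N(\IC_\beta,\lambda)$ by cohomological degree plus $\dim O_\lambda$, with $\deg t_j=2$. For $\beta=\lambda$, both are $R$. Otherwise, the first is generated in positive degrees and the second in negative degrees. The cocharacter $Cs$ gives a specialization from $H_\T(\mathrm{pt})$ to $\C[t]$. Let $M_s$ and $N_s$ be the resulting graded $\C[t]$-modules.

\begin{Lemma}\label{HL}
Suppose that $M_s\to N_s$ is injective. Then there are homogeneous bases $\{m_a\}$ of $M_s$ and $\{n_a\}$ of $N_s$ such that
$$m_a\mapsto t^{d_a}n_a,\qquad\deg m_a=d_a=-\deg n_a.$$
\end{Lemma}
\begin{proof}
Let $\PP$ be the pure perverse sheaf $\IC_\beta|_S[-\dim O_\lambda]$. The group $\mathbb G_m$ acts on $S$ through $Cs$, with non-positive weights. Let $\iota:S_0\to S$ be the inclusion of its fixed locus. The complexes $\iota^!\PP$ and $\iota^*\PP$ are pure \cite{Br}, so they are sums of shifted simple perverse sheaves.

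Let $\PP'$ be one of these sheaves, not supported at the vertex. Its $\mathbb G_m$-equivariant map from costalk to stalk is zero, because the action on $S_0$ is trivial and the non-equivariant map vanishes by degree. The map $M_s\to N_s$ is an isomorphism over $\C(t)$. It factors through the map from costalk to stalk for $\iota^!\PP$, and also through that for $\iota^*\PP$. So the costalk or the stalk of $\PP'$ at the vertex is zero. They have the same dimension, by purity and $\T$-localization, so both are zero.

It follows that $N_s/M_s$ is the equivariant stalk of the cone of $\iota^!\PP\to\iota^*\PP$. The quotient $(S\setminus S_0)/\mathbb G_m=\operatorname{Proj}\Bbbk[S]$ has a projective map $h$ to $S_0$. The equivariant cohomology of the cone, as a complex on $S_0$, is $h_*\bar\PP[1]$, where $\bar\PP$ is the pure perverse sheaf obtained from $\PP$ by descent. A non-zero multiple of $t$ acts on it as the first Chern class of a relatively ample line bundle. Each simple constituent of $h_*\bar\PP$ is a constituent of $\iota^!\PP$ or $\iota^*\PP$. So it is supported at the vertex, or has zero stalk there. The relative hard Lefschetz theorem \cite[5.4.10]{BBD} now gives isomorphisms
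$$t^k:(N_s/M_s)^{-1-k}\longrightarrow(N_s/M_s)^{-1+k},\qquad k\ge0.$$
Choose homogeneous bases with $m_a\mapsto t^{d_a}n_a$. If $d_a>0$, then the degrees of $n_a,\dots,t^{d_a-1}n_a$ must be symmetric about $-1$, so $\deg n_a=-d_a$. If $d_a=0$, then $0\le\deg m_a=\deg n_a\le0$.
\end{proof}

\section{The Jantzen filtration of $\Delta(f,\lambda)$}

In this section, $\bar\B=\B_n\otimes_R\C$ is the cyclotomic BMW algebra with parameters $\bar q,\bar u_1,\dots,\bar u_r$. Its cell modules are $\bar\Delta(\lambda)=\Delta_n(\lambda)\otimes_R\C$. Its simple modules are the non-zero quotients $D(\mu)$ of the $\bar\Delta(\mu)$ by the radicals of their forms \cite{GL}.

Specialize $R$ to $\C[[t]]$ by $q\mapsto\bar qe^t$ and $u_j\mapsto\bar u_je^{-s_jt}$. Up to rescaling $t$, this is the specialization of section~5. The \textsf{Jantzen filtration} $J^k\bar\Delta(\lambda)$ consists of the images of the submodules
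$$\{x\in\Delta_n(\lambda)\otimes\C[[t]]\mid\text{the cell form pairs $x$ with every vector into }t^k\C[[t]]\}.$$
By Lemma~\ref{gram}, (D1) and (D2), the specialized Gram determinant is non-zero.

Fix a window for which Proposition~\ref{pure} holds for the residue sequences of all tableaux of length $n$. Decompose
$$\bigoplus_\bi\F(\bi)=\bigoplus_\beta W_\beta\otimes\IC_\beta,$$
where $W_\beta$ is a vector space graded by cohomological degree and by $\bi$. By Theorem~\ref{cell}, the inclusion of $\Delta_n(\lambda)$ in its dual becomes
\begin{equation}\label{dec}
\bigoplus_\beta W_\beta\otimes M(\IC_\beta,\lambda)\ \subset\ \bigoplus_\beta W_\beta\otimes N(\IC_\beta,\lambda).
\end{equation}
We discard the $\beta$ which contribute for no $\lambda$. We grade (\ref{dec}) by placing each $W_\beta$ in degree zero.

\begin{Prop}\label{positive}
The algebra $\B_n$ is the completion of a graded algebra, compatibly with (\ref{dec}). It has no elements of negative degree, and its part of degree zero is $\bigoplus_\beta\End(W_\beta)$. Every $\beta$ with $W_\beta\ne0$ is the label of a cell module.
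\end{Prop}
\begin{proof}
By (\ref{dec}), $\End(W_\beta)$ acts on each $F_n(\lambda)$, so it lies in $\B_n\otimes K$. We show that it lies in $\B_n$. Fix a further sequence $\bi'$ of $n$ residues. Apply the enlargements and convolutions in the proof of Proposition~\ref{pure} to each $\IC_\beta$ separately, using the same windows for all $\beta$. Let $\Phi(\IC_\beta)$ be the result. Then $\bigoplus_\beta W_\beta\otimes\Phi(\IC_\beta)$ satisfies part (a) of that proposition for the sequences $(\bi,\bi')$.

Over $K$, the stalk of $\Phi(\IC_\beta)$ at $L_\emptyset$ is the sum of the spaces $N(\IC_\beta,\lambda)_K$, over the paths from $\lambda$ to $\emptyset$ with residues $\bi'$. So the evident action of $\End(W_\beta)$ on the total stalk is its action on the first $n$ steps of a tableau. By Lemma~\ref{window}(c), in these coordinates the total stalk is the $\bi'$-part of $N_{2n}(\emptyset)$, multiplied by a function of the last $n$ steps. That function commutes with $\End(W_\beta)$. Hence $\End(W_\beta)$ preserves $N_{2n}(\emptyset)$. By Theorem~\ref{cell} and Lemma~\ref{stab}, it lies in $\B_n$.

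The same two results show that $\B_n$ is the stabilizer of $N_{2n}(\emptyset)$. This lattice has a basis of homogeneous functions. So $\B_n$ is spanned over $R$ by operators which are homogeneous for the degree of functions. Our grading of (\ref{dec}) differs from that degree by a shift depending on $\lambda$, and by a shift on each homogeneous component of each $W_\beta$. The projections onto these components lie in $\B_n$. So $\B_n$ is also graded for our grading.

Let $1_\beta$ be the identity of $\End(W_\beta)$, and let $x\in1_\beta\B_n1_{\beta'}$ be non-zero and homogeneous. Expand $x$ in the cellular basis, and let $\lambda$ be minimal among the cells that occur. Then $x$ acts on $F_n(\lambda)$ by a non-zero operator of the form $\varphi\mapsto\sum_a(v_a',\varphi)v_a$, with $v_a,v'_a\in\Delta_n(\lambda)$. So $x$ gives a non-zero map
$$W_{\beta'}\otimes N(\IC_{\beta'},\lambda)\longrightarrow W_\beta\otimes M(\IC_\beta,\lambda).$$
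Hence $\deg x\ge0$, with equality only if $\beta=\beta'=\lambda$. In that case, subtract from $x$ the element of $\End(W_\lambda)$ which acts in the same way on $F_n(\lambda)$. The difference has degree zero and kills $F_n(\lambda)$, so it is zero by the same argument. Taking $x=1_\beta$ gives the last assertion.
\end{proof}

For multipartitions $\lambda$ and $\mu$, put
$$d_{\lambda\mu}(v)=\sum_{k\ge0}\dim\mathcal H^{-\dim O_\lambda-k}(\IC_\mu)_{L_\lambda}\;v^k.$$

\begin{Theorem}\label{main}
Let $\bar\B$ be a cyclotomic BMW algebra over $\C$ with admissible parameters and $\bar q^2\ne1$. Let $s$ be dominant. For every cell module $\bar\Delta(\lambda)$, the following hold.
\begin{itemize}
\item[(a)] Each layer $J^k\bar\Delta(\lambda)/J^{k+1}\bar\Delta(\lambda)$ is semisimple.
\item[(b)] For every simple module $D(\mu)$,
$$\sum_{k\ge0}\big[J^k\bar\Delta(\lambda)/J^{k+1}\bar\Delta(\lambda):D(\mu)\big]\,v^k=d_{\lambda\mu}(v).$$
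\item[(c)] $\bar\B$ has a non-negative grading with semisimple part of degree zero. All cell modules are graded, in such a way that $J^k\bar\Delta(\lambda)$ is the sum of the components of degree at least $k$.
\item[(d)] The filtration is the same for all dominant $s$.
\end{itemize}
\end{Theorem}
\begin{proof}
The specialized Gram determinant is non-zero, so Lemma~\ref{HL} applies to every summand of (\ref{dec}). A vector of $\Delta_n(\lambda)\otimes\C[[t]]$ pairs into $t^k\C[[t]]$ exactly when it lies in $t^k$ times the dual lattice. Hence $J^k\bar\Delta(\lambda)$ is spanned by the $W_\mu\otimes m_a$ with $d_a\ge k$. With Proposition~\ref{positive}, this proves (c).

Elements of positive degree therefore kill each layer. So $\bar\B$ acts on the layers through $\bigoplus_\mu\End(W_\mu)$, which proves (a). The layer of degree zero in $\bar\Delta(\mu)$ is $W_\mu$, so $D(\mu)=W_\mu$. The multiplicity of $W_\mu$ in the $k$-th layer of $\bar\Delta(\lambda)$ is the number of generators of $N(\IC_\mu,\lambda)$ in degree $-k$. This is (b).

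For (d), keep the sheaves attached to $s$, but specialize $(t_0,\dots,t_r)$ to $t$ times an arbitrary vector in $\C^{r+1}$. For each $k$, consider the minor of $M(\IC_\mu,\lambda)\to N(\IC_\mu,\lambda)$ formed by the generators whose degrees have absolute value at most $k$. By Gaussian elimination, bases as in Lemma~\ref{HL} exist if and only if all these minors specialize to non-zero elements. This condition defines a Zariski open subset of $\C^{r+1}$, which is non-empty by Lemma~\ref{HL}. On this subset the Jantzen filtration is the one described in (c). The open subsets attached to two dominant vectors meet, so the two filtrations agree.
\end{proof}

\begin{Cor}\label{smith}
Let $s\in\Z^r$ be dominant and let $\xi_1,\dots,\xi_r\in\C^\times$. Consider $\B_{r,n}$ over the principal ideal domain $\mathcal O=\C[q^{\pm1},\delta^{-1}]$, with $u_j=\xi_jq^{-s_j}$. The cokernel of the Gram matrix of $\Delta(f,\lambda)$ is
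$$\bigoplus_{\bar q\ne0,\pm1}\ \bigoplus_{k\ge1}\big(\mathcal O/(q-\bar q)^k\big)^{\oplus m_k(\bar q)},\qquad\text{where}\quad\sum_{k\ge0}m_k(\bar q)v^k=\sum_\mu d_{\lambda\mu}(v)\dim D(\mu).$$
Here $d_{\lambda\mu}$ and $D(\mu)$ refer to the parameters $\bar q$ and $\bar u_j=\xi_j\bar q^{-s_j}$.
\end{Cor}
\begin{proof}
Complete $\mathcal O$ at $\bar q$ and write $q=\bar qe^t$. The number of elementary divisors equal to $t^k$ is the dimension of the $k$-th Jantzen layer. Apply Theorem~\ref{main}(b).
\end{proof}

\begin{Remark}\label{KL}
The following standard translation was not used above. A point of $\X$ is a self-dual family of lattice chains, one for each coset of $\langle\bar\zeta\rangle$ that occurs. So the components of $\X$ are products of partial flag varieties of classical type, and the $O_\beta$ are their Schubert cells. They are of affine type, possibly twisted \cite{PR}, if $\bar q$ is a root of unity, and of finite type otherwise. By \cite[\S4]{BY}, the polynomials $d_{\lambda\mu}(v)$ are then antispherical Kazhdan-Lusztig polynomials, for the parabolic subgroup $\prod_j\mathfrak S_{l_j}$ of the corresponding Weyl group.
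\end{Remark}

When $r=1$, Theorem~\ref{main} and Corollary~\ref{smith} apply to the Birman-Wenzl algebras, the latter for $\varrho=\xi q^s$ with $s\ge4n$. Taking $\sum_kk\,m_k(\bar q)$ recovers the order of vanishing of the determinant in \cite{RS}. We make no claim in positive characteristic, where the decomposition theorem is not available.

\end{document}
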